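\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Hilbert's inequality and Dirichlet polynomials]{A logarithmic variant of Hilbert's inequality and the sharp mean value theorem for Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the variant
\[
\Big|\sum_{\substack{m,n\leq N\\ m\neq n}}\frac{a_m\overline{a_n}}{\log(m/n)}\Big|\leq\sum_{n\leq N}\Big(\pi n+\frac{\log\log N}{2\pi}\Big)|a_n|^2,\quad N\geq 3,
\]
of Hilbert's inequality, in which both $\pi$ and $\frac1{2\pi}$ are best possible. From it we obtain the sharp form of the Montgomery--Vaughan mean value theorem for Dirichlet polynomials. The expected error term $2\pi\sum(n+\frac12)|a_n|^2$ is correct for all polynomials of length at most $10^{17000}$, but false in general, while $6.2832\sum n|a_n|^2$ is always correct. We also characterize the regular functions $\omega$ for which the error is at most $\sum(2\pi n+O(\omega(n)))|a_n|^2$.
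\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $a=(a_n)_{n\geq1}$ is a complex sequence with finitely many nonzero terms. Hilbert's inequality, with the sharp constant found by Schur \cite{Schur}, reads
\begin{equation}\label{schur}
\Big|\sum_{m\neq n}\frac{a_m\overline{a_n}}{m-n}\Big|\leq\pi\sum_n|a_n|^2.
\end{equation}
Montgomery and Vaughan \cite{MV} extended it to distinct real numbers $\lambda_n$ in the form
\begin{equation}\label{MV}
\Big|\sum_{m\neq n}\frac{a_m\overline{a_n}}{\lambda_m-\lambda_n}\Big|\leq C\sum_n\frac{|a_n|^2}{\delta_n},\qquad \delta_n=\min_{m\neq n}|\lambda_m-\lambda_n|.
\end{equation}
They obtained $C=\frac{3\pi}2$ and asked whether $C=\pi$ is admissible; see also \cite[Appendix, Problem 21]{Mo}. Preissmann \cite{Pr} lowered the constant to $4.132\ldots$, and Selberg claimed the value $3.2$ but left no proof. Yangjit \cite{Ya} showed that the method of \cite{MV,Pr} cannot go below $3.19497$. A Fourier analytic proof with $C=2\pi$ was given by Carneiro and Littmann \cite{CL}. Recently Rodgers \cite{Ro} showed that $C=\pi$ fails for the points $-1,0,\epsilon,2\epsilon,\ldots,M\epsilon$, when $\epsilon$ is small and $M\epsilon$ is large.

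The case of \eqref{MV} most often used in number theory is $\lambda_n=\log n$, where $\delta_n=\log(1+\frac1n)$ and $n<\delta_n^{-1}<n+\frac12$. We write
\[
B(a)=\sum_{m\neq n}\frac{a_m\overline{a_n}}{\log(m/n)},\qquad
E_T(a)=\int_0^T\Big|\sum_na_nn^{-it}\Big|^2dt-T\sum_n|a_n|^2.
\]
Expanding the square gives
\begin{equation}\label{EB}
E_T(a)=iB\big((a_nn^{-iT})\big)-iB(a).
\end{equation}
Thus \eqref{MV} yields the mean value theorem of Montgomery and Vaughan,
\begin{equation}\label{mean}
|E_T(a)|\leq 2C\sum_n\Big(n+\frac12\Big)|a_n|^2.
\end{equation}
Explicit estimates for $\zeta$ and $L$-functions, such as those in \cite{DHZ,Ra}, rely on this theorem with Preissmann's value $2C=8.26\ldots$, and we know of no better constant in the literature.

Rodgers's example says nothing about the frequencies $\log n$. It leaves open whether the question of Montgomery and Vaughan has a positive answer for them, whether \eqref{mean} holds with $2C=2\pi$, and what the true size of $E_T(a)$ is. These are the problems that we solve. We do not study the best constant in \eqref{MV} for arbitrary $\lambda_n$.

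We shall need three classical facts. The first concerns the Hardy space $H^2$ of the upper half-plane, viewed as a subspace of $L^2(\R)$; see \cite[Ch. II]{Ga}. Its reproducing kernel at $z$ is $k_z(x)=\frac{i}{2\pi(x-\overline z)}$. If $\varphi$ is bounded and analytic, then the orthogonal projection of $\overline\varphi k_z$ on $H^2$ is $\overline{\varphi(z)}k_z$. If $0\leq q\leq1$ and $\int_\R\frac{\log q(x)}{1+x^2}\,dx>-\infty$, then there is a bounded outer function $\varphi$ with $|\varphi|^2=q$ almost everywhere on $\R$, and
\begin{equation}\label{outer}
\log|\varphi(\lambda+i\eta)|^2=\frac\eta\pi\int_\R\frac{\log q(x)}{(x-\lambda)^2+\eta^2}\,dx,\quad\lambda\in\R,\ \eta>0.
\end{equation}
Applying \eqref{outer} to the outer function $\frac{e^{2\pi iz}-1}{2\pi iz}$ with $\lambda=0$, dividing by $\eta$ and letting $\eta\to0$, we get
\begin{equation}\label{sinc}
\int_\R\log\Big(\frac{\pi^2v^2}{\sin^2\pi v}\Big)\frac{dv}{v^2}=2\pi^2.
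\end{equation}

The second fact is the Paley--Wiener theorem. The space $PW_T$ of functions
\[
G(x)=\int_{-T/2}^{T/2}g(t)e^{itx}\,dt,\quad g\in L^2(-\tfrac T2,\tfrac T2),
\]
consists of the entire functions of exponential type at most $\frac T2$ which are square integrable on $\R$.

The third, used only in the last section, is Levinson's theorem \cite[Ch. VII.A]{Ko}. Let $f\in L^1(\R)$ satisfy $\int_x^\infty|f|=O(e^{-\theta(x)})$ for $x\geq1$, where $\theta\geq0$ is nondecreasing and $\int_1^\infty\theta(x)x^{-2}\,dx=\infty$. If the Fourier transform of $f$ vanishes on an interval, then $f=0$.

\section{A logarithmic variant of Hilbert's inequality}

Our plan resembles that of the paper \cite{DGP} of Daskalogiannis, Galanopoulos and Papadimitrakis on the kernel $(\frac nm)^{\frac1q-\frac1p}\frac1{m+n-1}$. They apply H\"older's inequality with weights which are not homogeneous and contain a free parameter. This leaves one estimate for each row and each column, and convexity is then used to compare these with the exactly known value for a model kernel.

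Our model is \eqref{schur}. Since the kernel $1/\log(m/n)$ changes sign, H\"older's inequality has to be replaced by a test which preserves cancellation. The following one is a boundary form of Pick's condition, obtained as in the Julia--Carath\'eodory theorem. By \eqref{sinc}, the choice $q_n(x)=\frac{\sin^2\pi x}{\pi^2(x-n)^2}$ in it gives exactly \eqref{schur}.

\begin{lemma}\label{test}
Let $\lambda_1,\ldots,\lambda_N$ be distinct real numbers, and let $q_1,\ldots,q_N$ be nonnegative measurable functions on $\R$ with $\sum_nq_n\leq1$ almost everywhere. If the numbers
\[
D_n=\frac1{2\pi}\int_\R\frac{\log(1/q_n(x))}{(x-\lambda_n)^2}\,dx
\]
are finite, then
\[
\Big|\sum_{m\neq n}\frac{a_m\overline{a_n}}{\lambda_m-\lambda_n}\Big|\leq\sum_{n=1}^ND_n|a_n|^2.
\]
\end{lemma}

\begin{proof}
Since $D_n<\infty$, there is an outer function $\varphi_n$ with $|\varphi_n|^2=q_n$. Put $z_n=\lambda_n+i\eta$. By \eqref{outer},
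\begin{equation}\label{julia}
|\varphi_n(z_n)|^2\geq e^{-2\eta D_n}\geq1-2\eta D_n.
\end{equation}
For $F=\sum_nc_nk_{z_n}$, projection on $H^2$ gives
\[
\sum_j\Big\|\sum_nc_n\overline{\varphi_j(z_n)}k_{z_n}\Big\|^2\leq\sum_j\|\overline{\varphi_j}F\|^2\leq\|F\|^2.
\]
This says that
\[
\sum_{m,n}\overline{c_m}c_n\,\frac{i\big(1-\sum_j\varphi_j(z_m)\overline{\varphi_j(z_n)}\big)}{\lambda_m-\lambda_n+2i\eta}\geq0.
\]
In particular $\sum_j|\varphi_j(z_n)|^2\leq1$. So \eqref{julia} shows that $\varphi_j(z_n)\to0$ as $\eta\to0$ when $j\neq n$, and also that the $n$-th diagonal entry is at most $D_n$. In the limit,
\[
\sum_nD_n|c_n|^2+i\sum_{m\neq n}\frac{\overline{c_m}c_n}{\lambda_m-\lambda_n}\geq0.
\]
The second term is real and changes sign when the $c_n$ are conjugated. Taking $c_n=a_n$ and $c_n=\overline{a_n}$ finishes the proof.
\end{proof}

\begin{theorem}\label{T1}
For every $U>0$ and every finite sequence $a$,
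\[
\Big|\sum_{m\neq n}\frac{a_m\overline{a_n}}{\log(m/n)}\Big|\leq\sum_n\Big(\pi n+\frac{\log U-2}{2\pi}+\frac n{3U^2e^U}\Big)|a_n|^2.
\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{test} with $\lambda_n=\log n$, and we regard each $q_n$ as a function of $y=e^x$.

\smallskip
\noindent\textit{Comparison with the model kernel.}
The function $\frac1{\log z}-\frac1{z-1}$ is analytic off $(-\infty,0]$. It tends to $1$ at the origin and to $0$ at infinity. Cauchy's formula gives the classical representation
\begin{equation}\label{stieltjes}
\frac1{\log t}-\frac1{t-1}=\int_0^\infty\frac{ds}{(s+t)(\log^2s+\pi^2)},\quad t>0.
\end{equation}
Differentiating, we find
\begin{equation}\label{psi}
\frac1{t\log^2t}=\frac1{(t-1)^2}+\psi(t),\qquad\psi(t)=\int_0^\infty\frac{ds}{(s+t)^2(\log^2s+\pi^2)}.
\end{equation}
Thus $\psi$ is positive, decreasing and convex, and $\int_0^\infty\psi=1$.

For $y>0$ not an integer, let
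\[
W(y)=\sum_{n=1}^\infty\frac1{n\log^2(n/y)}=\sum_{n=1}^\infty\frac y{(n-y)^2}+\frac1y\sum_{n=1}^\infty\psi\Big(\frac ny\Big).
\]
By monotonicity, $\frac1y\sum_{n\geq1}\psi(\frac ny)\leq1\leq\sum_{n\geq0}\frac y{(n+y)^2}$. Hence
\begin{equation}\label{W1}
W(y)\leq\sum_{n\in\mathbb Z}\frac y{(n-y)^2}=\frac{\pi^2y}{\sin^2\pi y}.
\end{equation}

For $y\leq\frac12$ we need a better bound. Put $\xi=\log\frac1y\geq\log2$. By \eqref{psi}, the function $\frac1{t\log^2(t/y)}$ is convex for $t>y$. So its value at $n\geq2$ is at most its integral over $[n-\frac12,n+\frac12]$, and
\[
\xi W(y)\leq\frac1\xi+\frac\xi{\xi+\log\frac32}.
\]
The right side decreases in $\xi$. At $\xi=\log2$ it equals $2.073\ldots$, which is less than $3\log2=2.079\ldots$. Therefore
\begin{equation}\label{W2}
W(y)\leq\frac{3\log2}{\log(1/y)},\quad 0<y\leq\frac12.
\end{equation}

\smallskip
\noindent\textit{The choice of the weights.}
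We write
\[
u=\log\frac yn,\qquad L=\log2n,\qquad r(y)=\frac{\sin^2\pi y}{6U^2e^U},
\]
so that $y>\frac12$ means $u>-L$, and we define
\begin{equation}\label{q}
q_n=\begin{cases}
\dfrac{\sin^2\pi y}{\pi^2(1+r(y))}\,\dfrac{e^{-\min\{u,U\}}}{n^2u^2},&y>\frac12,\\[3mm]
\dfrac{\log(1/y)}{3\log2}\,\dfrac1{nu^2},&0<y\leq\frac12.
\end{cases}
\end{equation}
For $y\leq\frac12$ we have $\sum_nq_n\leq1$ by \eqref{W2}. For $y>\frac12$, the last factor in \eqref{q} equals $\frac1{ynu^2}$ if $u\leq U$, and is at most $\frac1{n^2U^2e^U}$ if $u>U$. So \eqref{W1} gives
\[
\sum_nq_n\leq\frac{\sin^2\pi y}{\pi^2(1+r(y))}\Big(\frac{W(y)}y+\frac{\pi^2}{6U^2e^U}\Big)\leq1.
\]
The truncation at $u=U$ is essential, since without it every $D_n$ would be infinite.

Let $S(y)=-\log(4\sin^2\pi y)$. Then $\log(1/q_n)-\log(4\pi^2n^2u^2)$ equals
\[
\begin{cases}
S(y)+\min\{u,U\}+\log(1+r(y)),&u>-L,\\[1mm]
-L-\log\dfrac{2\pi^2}3-\log\dfrac{|u|-\log n}{\log2},&u\leq-L.
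\end{cases}
\]
Accordingly $2\pi D_n=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int_\R\frac{\log(4\pi^2n^2u^2)+S(ne^u)\mathbf 1_{\{u>-L\}}}{u^2}\,du,\\
I_2&=\int_\R\frac{\max\{-L,\min\{u,U\}\}}{u^2}\,du,\\
I_3&=-\int_L^\infty\Big(\log\frac{2\pi^2}3+\log\frac{v-\log n}{\log2}\Big)\frac{dv}{v^2},\\
I_4&=\int_{-L}^\infty\frac{\log(1+r(ne^u))}{u^2}\,du.
\end{align*}
Here $I_1$ and $I_2$ are principal values at $u=0$.

\smallskip
\noindent\textit{The integrals $I_2$, $I_3$, $I_4$.}
Direct integration gives $I_2=\log U-\log L$. For $v\geq L$ we have $\frac{v-\log n}{\log2}\geq\frac vL$, and so
\[
I_3\leq-\frac1L\Big(\log\frac{2\pi^2}3+1\Big)\leq-\frac{2.88}L.
\]
With $t=e^u$, formula \eqref{psi} reads $\frac{du}{u^2}=\big(\frac1{(t-1)^2}+\psi(t)\big)dt$. Therefore
\begin{equation}\label{sin2}
\int_\R\frac{\sin^2(\pi ne^u)}{u^2}\,du\leq\int_\R\frac{\sin^2\pi nt}{(t-1)^2}\,dt+\int_0^\infty\psi=\pi^2n+1,
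\end{equation}
and
\[
I_4\leq\frac{(\pi^2+1)n}{6U^2e^U}\leq2\pi\,\frac n{3U^2e^U}.
\]

\smallskip
\noindent\textit{The integral $I_1$.}
Put $g(\epsilon)=\int_\epsilon^\infty\log(4\pi^2n^2v^2)\,v^{-2}\,dv$ and $J_\epsilon=\R\setminus[e^{-\epsilon},e^\epsilon]$. Then
\[
I_1=\lim_{\epsilon\to0}\Big(2g(\epsilon)+\int_{J_\epsilon\cap(\frac1{2n},\infty)}S(nt)\Big(\frac1{(t-1)^2}+\psi(t)\Big)dt\Big).
\]
On the other hand, \eqref{sinc} with $v=n(t-1)$ gives
\[
2\pi^2n=\lim_{\epsilon\to0}\Big(g(e^\epsilon-1)+g(1-e^{-\epsilon})+\int_{J_\epsilon}\frac{S(nt)}{(t-1)^2}\,dt\Big).
\]
The numbers $e^\epsilon-1$ and $1-e^{-\epsilon}$ are $\epsilon\pm\frac12\epsilon^2+O(\epsilon^3)$. So Taylor's formula shows that $g(e^\epsilon-1)+g(1-e^{-\epsilon})-2g(\epsilon)=O(\epsilon\log\frac1\epsilon)$. Subtracting the two limits and returning to $y=nt$, we obtain
\begin{equation}\label{I1}
I_1=2\pi^2n+\frac1n\int_{1/2}^\infty S(y)\psi\Big(\frac yn\Big)dy-\int_{-\infty}^{1/2}S(y)\frac n{(n-y)^2}\,dy.
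\end{equation}

In both integrals $S$ is multiplied by a convex function. Since $S(y)=2\sum_{j\geq1}\frac{\cos2\pi jy}j$, the even periodic function
\[
R(y)=\frac1{2\pi^2}\sum_{j=1}^\infty\frac{(-1)^j-\cos2\pi jy}{j^3}
\]
satisfies $R''=S$ and $R(\frac12)=R'(\frac12)=R'(0)=0$. As $S$ decreases on $(0,\frac12)$, the derivative $R'$ is concave, and hence nonnegative, on $[0,\frac12]$. Thus
\[
0\geq R(y)\geq R(0)=-\frac{7\zeta(3)}{8\pi^2}>-0.107.
\]
We integrate by parts twice in \eqref{I1}, and all boundary terms vanish. By the convexity of $\psi$, the first integral is at most $0$. With $\phi(y)=\frac n{(n-y)^2}$, the last term equals $-\int_{-\infty}^{1/2}R\phi''$, which is at most $0.107\,\phi'(\frac12)$. Hence
\[
I_1\leq2\pi^2n+e_n,\qquad e_n=\frac{0.214\,n}{(n-\frac12)^3}.
\]

\smallskip
\noindent\textit{Conclusion.}
Adding the four estimates, we see that it remains to check
\[
\log L+\frac{2.88}L-e_n\geq2,\quad n\geq1.
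\]
For $n=1$ the left side exceeds $3.78-1.72$, and for $n=2$ it exceeds $2.40-0.13$. For $n\geq3$ we have $e_n\leq e_3<0.042$, while $\log L+\frac{2.88}L\geq1+\log2.88>2.057$ for every $L>0$.
\end{proof}

We record three choices of the parameter. For $U=e^2$ we have $3U^2e^U>250000$, and so
\begin{equation}\label{A}
|B(a)|\leq(\pi+4\cdot10^{-6})\sum_nn|a_n|^2.
\end{equation}
If $a_n=0$ for $n>N$, where $N\geq3$, we take $U=\log N$. Since $\frac1{3\log^2N}<\frac1\pi$, we get
\begin{equation}\label{Bb}
|B(a)|\leq\sum_{n\leq N}\Big(\pi n+\frac{\log\log N}{2\pi}\Big)|a_n|^2.
\end{equation}
Finally, \eqref{stieltjes} with $t=1+\frac1n$ shows that $\delta_n^{-1}-n\geq\frac1{\log2}-1>0.44$, so that $\pi\delta_n^{-1}>\pi n+1.38$. For $U=40000$ we have $\frac{\log U-2}{2\pi}<1.37$ and $e^U>10^{17002}$. Therefore
\begin{equation}\label{Cc}
|B(a)|\leq\sum_n\Big(\frac\pi{\delta_n}-\frac1{100}+\frac n{10^{17002}}\Big)|a_n|^2.
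\end{equation}

\section{The mean value of Dirichlet polynomials}

By \eqref{EB}, each of the last three inequalities gives a mean value theorem. Our second result shows that the term $\log\log N$ cannot be avoided, however short the interval of integration is. As in the example of Rodgers \cite{Ro}, the excess comes from one isolated frequency facing a much denser set. Here it is the frequency $\log1=0$.

\begin{theorem}\label{T2}
If $N\geq3$ and $T>0$, then
\[
\Big|\int_0^T\Big|\sum_{n\leq N}a_nn^{-it}\Big|^2dt-T\sum_{n\leq N}|a_n|^2\Big|\leq\sum_{n\leq N}\Big(2\pi n+\frac{\log\log N}\pi\Big)|a_n|^2.
\]
Conversely, fix $T>0$, and suppose that the numbers $c_N$ satisfy
\begin{equation}\label{cN}
\int_0^T\Big|\sum_{n\leq N}a_nn^{-it}\Big|^2dt\leq\sum_{n\leq N}(2\pi n+c_N)|a_n|^2
\end{equation}
for all $a_1,\ldots,a_N$. Then $\displaystyle\liminf_{N\to\infty}\frac{c_N}{\log\log N}\geq\frac1\pi$.
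\end{theorem}

\begin{proof}
The first assertion follows from \eqref{EB} and \eqref{Bb}. For the second we may assume $c_N\geq0$. Implied constants may depend on $T$, and $o(1)$ refers to $N\to\infty$.

\smallskip
\noindent\textit{The dual inequality.}
Suppose, more generally, that \eqref{cN} holds with weights $2\pi(n+\gamma_n)$, where $\gamma_n\geq0$. Replacing $a_n$ by $a_nn^{iT/2}$, we may integrate over $(-\frac T2,\frac T2)$ instead. Let $G(x)=\int_{-T/2}^{T/2}g(t)e^{itx}\,dt$ and $a_n=\frac{G(\log n)}{n+\gamma_n}$. Then
\begin{align*}
\sum_{n\leq N}\frac{|G(\log n)|^2}{n+\gamma_n}&=\int_{-T/2}^{T/2}g(t)\,\overline{\sum_{n\leq N}a_nn^{-it}}\,dt\\
&\leq\|g\|_2\Big(2\pi\sum_{n\leq N}\frac{|G(\log n)|^2}{n+\gamma_n}\Big)^{\frac12}.
\end{align*}
By Plancherel's theorem,
\begin{equation}\label{dual}
\sum_{n\leq N}\frac{|G(\log n)|^2}{n+\gamma_n}\leq\int_\R|G(x)|^2\,dx,\quad G\in PW_T.
\end{equation}
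To compare the two sides we apply $|\int_n^{n+1}f-f(n)|\leq\int_n^{n+1}|f'|$ to $f(t)=|G(\log t)|^2/t$. For every locally absolutely continuous $G$ this gives
\begin{equation}\label{riemann}
\Big|\int_{\log n}^{\log(n+1)}|G|^2\,dx-\frac{|G(\log n)|^2}n\Big|\leq2\int_{\log n}^{\log(n+1)}\big(|G|^2+|G'|^2\big)e^{-x}\,dx.
\end{equation}
So we look for a $G$ with a narrow peak at $0$, and we allow it to grow almost like $e^{x/2}$ on $(0,\log N)$.

\smallskip
\noindent\textit{The test function.}
Let $\tau=\frac{T^2}3$, and let $d$ be the largest even integer not exceeding $\frac\tau8\log N$. For large $N$ we put
\[
\Lambda=\frac{\log d}{2\pi},\qquad x_1=2\log d,\qquad s=x-x_1,\qquad\sigma=\frac s{2d}.
\]
Then $x\geq\log N$ implies $\sigma\geq\frac2\tau$. Define
\[
P(x)=\prod_{j=1}^{d/2}\Big(1+\frac{is}{t_j}\Big),\qquad t_j=2d\tan\frac{(2j-1)\pi}{2d}.
\]
Comparing zeros, we find for real $x$ that
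\begin{equation}\label{P}
|P(x)|^2=\frac{(1+\sigma)^d+(1-\sigma)^d}2\leq(1+|\sigma|)^d.
\end{equation}
We write $P=|P|e^{i\vartheta}$ with $\vartheta(x)=\sum_j\arctan(s/t_j)$. Since $t_j\geq(2j-1)\pi$,
\[
\vartheta'(x)=\sum_j\frac{t_j}{t_j^2+s^2}\leq\sum_j\frac1{t_j}\leq\Lambda+O(1).
\]
If $|x|\leq1$ and $\log^2d\leq j\leq d/\log d$, then the $j$-th term of $\vartheta'(x)$ is $\frac{1+o(1)}{2\pi j}$. Hence
\begin{equation}\label{phase}
\vartheta'(x)=(1+o(1))\Lambda\quad\text{uniformly for }|x|\leq1.
\end{equation}

Next consider the entire function
\[
b(w)=\frac{\sin\sqrt{3w}}{\sqrt{3w}}=\prod_{j=1}^\infty\Big(1-\frac{3w}{\pi^2j^2}\Big)=1-\frac w2+\cdots.
\]
The product gives $b(w)^2\leq e^{-w}$ for $w\leq0$. For $w\geq0$ we have $b(w)^2\leq\frac1{1+w}$, because $\frac1{\sin^2v}\geq\frac1{v^2}+\frac13$. The latter follows from the Laurent series when $0<v<\pi$, and is trivial when $v>\pi$. The function
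\[
H(x)=b(\tau\sigma^2-\sigma)^d
\]
is entire of exponential type at most $\frac12\sqrt{3\tau}=\frac T2$. Our test function is
\[
G(x)=H(x)\,\frac{\operatorname{Im}\big(e^{-i\vartheta(0)}P(x)\big)}x=|P(x)|H(x)\,\frac{\sin(\vartheta(x)-\vartheta(0))}x,\quad x\in\R.
\]
It is the product of $H$ and a real polynomial. We estimate it in three regions.

\smallskip
\noindent\textit{The case $x\notin(x_1,\log N)$.}
Here $\sigma\leq0$ or $\sigma\geq\frac2\tau$, so $\tau\sigma^2-\sigma\geq|\sigma|$. By \eqref{P}, $|PH|\leq1$. Thus $|G(x)|\leq1/|x|$, and in particular $G\in PW_T$.

\smallskip
\noindent\textit{The case $|x|\leq1$.}
Here $d\sigma^2\to0$ and $s\to-\infty$. Therefore
\[
|PH|^2=(1+o(1))\cosh\Big(\frac s2\Big)e^{s/2}=\frac12+o(1).
\]
By \eqref{phase}, $G(0)^2=(\frac12+o(1))\Lambda^2$. The substitution $v=\vartheta(x)-\vartheta(0)$ gives
\[
\int_{-1}^1G^2\,dx\leq\Big(\frac12+o(1)\Big)\Lambda\int_\R\frac{\sin^2v}{v^2}\,dv=\Big(\frac12+o(1)\Big)\pi\Lambda.
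\]
Together with the previous case, this shows that
\begin{equation}\label{outside}
\int_{\R\setminus(x_1,\log N)}G^2\,dx\leq\Big(\frac12+o(1)\Big)\pi\Lambda.
\end{equation}

\smallskip
\noindent\textit{The case $x_1\leq x\leq\log N$.}
Here $0\leq\sigma=O(1)$. By \eqref{P}, $|P|\leq e^{s/4}$, and $|P'|\leq|P|\sum_j1/t_j=O(\Lambda e^{s/4})$. Also $|b(\tau\sigma^2-\sigma)|\leq e^{\sigma/2}$, whence $|H|+|H'|=O(e^{s/4})$. Consequently
\[
(G^2+G'^2)e^{-x}=O(\Lambda^2e^{-x_1})=O(\Lambda^2d^{-2}).
\]
Put $\gamma=\frac{c_N}{2\pi}$. Using \eqref{riemann}, the inequality $\frac1{n+\gamma}\geq\frac1n-\frac\gamma{n^2}$ and $\log N=O(d)$, we obtain
\begin{equation}\label{inside}
\sum_{d^2\leq n<N}\frac{G(\log n)^2}{n+\gamma}\geq\int_{x_1}^{\log N}G^2\,dx-O\Big(\frac{(1+\gamma)\Lambda^2}d\Big).
\end{equation}

\smallskip
\noindent\textit{Conclusion.}
In \eqref{dual}, with $\gamma_n=\gamma$, we keep only the term $n=1$ and the terms of \eqref{inside}. If $\gamma\leq\Lambda$, the error in \eqref{inside} is $o(1)$, and \eqref{outside} gives
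\[
\frac{\Lambda^2}{1+\gamma}\leq(1+o(1))\pi\Lambda.
\]
So in every case $\gamma\geq(1-o(1))\frac\Lambda\pi$. Since $\log d=\log\log N+O(1)$, this means that $c_N\geq(\frac1\pi-o(1))\log\log N$.
\end{proof}

By \eqref{EB}, Theorem \ref{T2} also shows that neither $\pi$ nor $\frac1{2\pi}$ can be lowered in \eqref{Bb}. We can now answer the questions of the first section.

\begin{corollary}
Let $C_0$ be the least constant in \eqref{MV} for $\lambda_n=\log n$. Let $K$ be the least constant such that $|E_T(a)|\leq K\sum_nn|a_n|^2$ for all $T>0$ and all $a$. Then
\[
\pi<C_0<\pi+10^{-17000},\qquad 2\pi<K<6.2832.
\]
For $\lambda_n=\log n$, the inequalities \eqref{MV} and \eqref{mean} both hold with $C=\pi$ when $a_n=0$ for $n>10^{17000}$, and both fail with $C=\pi$ for some longer sequences.
\end{corollary}

\begin{proof}
The positive statements follow from \eqref{A}, \eqref{Cc} and \eqref{EB}. If $C_0\leq\pi$, or $K\leq2\pi$, or \eqref{mean} held with $C=\pi$, then \eqref{cN} would hold with $c_N=T+\pi$ for all $N$. This contradicts Theorem \ref{T2}.
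\end{proof}

The exact values of $C_0$ and $K$ within these intervals remain unknown.

\section{The admissible remainder terms}

It remains to decide how much must be added to $2\pi n$ if the estimate is to be independent of the length $N$. The answer is given by a logarithmic integral.

\begin{theorem}\label{T3}
Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\omega(1)=1$ and $\omega(t)/t$ nonincreasing. The following are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\int_2^\infty\frac{\log(t/\omega(t))}{t\log^2t}\,dt<\infty$.
\item[(ii)] There is $A>0$ such that $|B(a)|\leq\sum_n(\pi n+A\omega(n))|a_n|^2$ for all $a$.
\item[(iii)] There is $A>0$ such that $|E_T(a)|\leq\sum_n(2\pi n+A\omega(n))|a_n|^2$ for all $a$ and all $T>0$.
\item[(iv)] There are $A>0$ and $T>0$ such that, for all $a$,
\[
\int_0^T\Big|\sum_na_nn^{-it}\Big|^2dt\leq\sum_n(2\pi n+A\omega(n))|a_n|^2.
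\]
\end{enumerate}
\end{theorem}

For instance, no remainder $O(n^{1-\epsilon})$ is possible. A remainder of order $n^{1-(\log\log n)^{-\alpha}}$ for large $n$, where $\alpha>0$, is possible exactly when $\alpha>1$.

\begin{proof}
Put $\rho(x)=x-\log\omega(e^x)$ for $x\geq0$ and $\rho(x)=0$ for $x<0$. Then $\rho$ is nondecreasing and Lipschitz with constant $1$, and (i) says that $\int_1^\infty\rho(x)x^{-2}\,dx<\infty$. By \eqref{EB}, (ii) implies (iii). Since $\omega\geq1$, (iii) implies (iv).

\smallskip
\noindent\textit{(i) implies (ii).}
We repeat the proof of Theorem \ref{T1}, replacing the constant $U$ in \eqref{q} and in $r(y)$ by $U(x)=1+\rho(x)$, where $x=\log y$. The inequality $\sum_nq_n\leq1$ was proved for each $y$ separately, so it remains true. The integrals $I_1$ and $I_3$ do not change. Since $\log n\leq L$,
\[
I_2\leq\int_L^\infty\frac{U(u+\log n)}{u^2}\,du\leq\int_{\log2}^\infty\frac{1+\rho(2u)}{u^2}\,du,
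\]
which is finite and independent of $n$. In $I_4$ we have $r(y)\leq e^{-\rho(x)}\sin^2\pi y$, and $e^{-\rho(x)}\leq e\,\omega(n)/n$ when $|u|\leq1$. So \eqref{sin2} gives $I_4\leq e(\pi^2+1)\omega(n)+2$. Altogether $D_n\leq\pi n+O(\omega(n))$.

\smallskip
\noindent\textit{(iv) implies (i).}
Suppose that (iv) holds and (i) fails, and put $\gamma=\frac A{2\pi}$. Let $X$ be the Hilbert space of locally absolutely continuous functions on $\R$ with
\[
\|G\|_X^2=\int_\R\big(|G|^2+|G'|^2\big)e^{-\rho}\,dx<\infty.
\]
On $X$ we consider the Hermitian form
\[
Q(G)=\int_{-\infty}^0|G|^2\,dx+\sum_{n=1}^\infty\Big(\int_{\log n}^{\log(n+1)}|G|^2\,dx-\frac{|G(\log n)|^2}{n+\gamma\omega(n)}\Big).
\]
For $\log n\leq x\leq\log(n+1)$ we have $e^{-x}\leq e^{-\rho(x)}$ and
\[
0\leq\frac1n-\frac1{n+\gamma\omega(n)}\leq\frac{2\gamma}ne^{-\rho(x)}.
\]
Moreover, by \eqref{riemann}, $\frac1n|G(\log n)|^2$ is at most three times the integral of $|G|^2+|G'|^2$ over this interval. These bounds and \eqref{riemann} show that $|Q(G)|=O(\|G\|_X^2)$, so $Q$ is continuous on $X$. By \eqref{dual}, $Q\geq0$ on the space $Y$ of Schwartz functions whose Fourier transforms are supported in $(-\frac T2,\frac T2)$.

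We claim that the closure of $Y$ in $X$ contains $C_c^\infty(\R)$. Let $F\in X$ be orthogonal to $Y$. The tempered distribution $\nu=Fe^{-\rho}-(F'e^{-\rho})'$ then has Fourier transform equal to zero on $(-\frac T2,\frac T2)$. For $\chi\in C_c^\infty(\R)$, the Cauchy--Schwarz inequality and the Lipschitz property of $\rho$ give
\[
(\nu*\chi)(x)=O(e^{-\rho(x)/2}).
\]
Choose a nonzero Schwartz function $h$ with Fourier transform supported in $(-\frac T4,\frac T4)$, and set $f=h\cdot(\nu*\chi)$. Then $f\in L^1(\R)$, its Fourier transform vanishes on $(-\frac T4,\frac T4)$, and $\int_x^\infty|f|=O(e^{-\rho(x)/2})$. By Levinson's theorem, $f=0$. Since $h$ is entire, $\nu*\chi=0$ for every $\chi$, and so $\nu=0$. Thus $F$ is orthogonal to $C_c^\infty(\R)$, which proves the claim.

It follows that $Q\geq0$ on $C_c^\infty(\R)$. But if $0\leq G\leq1$, $G(0)=1$ and $G$ is supported in $(-\epsilon,\epsilon)$, then $Q(G)\leq2\epsilon-\frac1{1+\gamma}$. This is negative for small $\epsilon$, a contradiction.
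\end{proof}

\end{document}
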